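# Minimal differential equations and algebraic independence for lattice correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relations among the integrals of massive $\phi^3$- and $\phi^4$-theory on a finite periodic lattice. On every lattice, and for all but finitely many masses, the minimal differential equation in the coupling has the full general linear group as its differential Galois group. A basis of lattice integrals is therefore algebraically independent, and no non-linear equation of lower order exists. In one dimension we compute the order exactly. For $\phi^4$-theory with $N$ lattice points, in any dimension, the order is $3^{N(1-o(1))}$. In this theory every correlation function which is not rational in the coupling has a divergent perturbative series.

## I. Introduction

Gasparotto, Rapakoulias and Weinzierl [1] showed that correlation functions on a finite lattice can be computed from a linear differential equation in the coupling. For a lattice with two points they used this equation to prove that perturbation theory diverges. The method rests on integration by parts, which reduces all integrals of $\phi^p$-theory on $N$ points to $(p-1)^N$ of them [2,3].

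The size of the system is the main obstacle. Gasparotto, Weinzierl and Xu [4] used the lattice symmetries to reduce it to a number $N_O$ of orbits, without claiming minimality. A general treatment of symmetries in twisted cohomology is given in [5]. Aglietti [3] argued from the exponential size that such theories cannot be solved. These counts, however, are upper bounds on the number of independent integrals. They do not exclude further linear relations for the physical contour, or a small non-linear system.

In this letter we exclude non-linear reductions on every lattice, and we prove matching lower bounds. The idea is that the differential Galois group is controlled by a spin model whose configurations are the saddle points of the action.

We use Lefschetz thimbles [6], Ramis' description of the Galois group [7] and a classification theorem from [8]. For integrals in one variable, Galois groups have been computed from critical values in [8,9]. The lattice case is harder, because critical values and their differences can coincide. Our specialisation argument uses degree bounds in the spirit of [10]. Section VI borrows two ideas from quantum control: splitting sites by the parity of their degree [11], and propagating control from site to site [12].

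## II. Notation

Let $\Lambda=(\mathbb Z/L\mathbb Z)^D$ with $D\ge1$, $L\ge2$ and $N=L^D$. The links are the $DN$ pairs $(x,x+e_\mu)$, so that for $L=2$ neighbours are joined twice. For $p\in\{3,4\}$ and $M=2D+m^2$ the action is

$$
S_E=-\sum_{\rm links}\phi_x\phi_y+\sum_x\Big(\frac M2\phi_x^2+\frac{\lambda}{p!}\phi_x^p\Big).
$$

The lattice integrals and correlation functions are

$$
I_\nu=\int_{\mathcal C^N}d^N\phi\,\prod_x\phi_x^{\nu_x}\,e^{-S_E},\qquad G_\nu=\frac{I_\nu}{I_0}.
$$

As in [1], $\mathcal C$ is the real axis for $p=4$, and it joins the directions $\arg\phi=2\pi/3$ and $0$ for $p=3$.

A *configuration* $\sigma$ assigns to each site a value in $\{0,1\}$ for $p=3$, and in $\{0,1,-1\}$ for $p=4$. The symmetry group consists of the graph automorphisms of $\Lambda$, combined for $p=4$ with $\sigma\to-\sigma$. We write $N_O$ for the number of orbits of configurations. Polynomials of degree at most $p-2$ in each variable are the same as functions of $\sigma$, so $N_O$ also counts the independent symmetric master integrands.

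**Theorem 1.** *For each $p,D,L$ there are an integer $r\le N_O$ and a finite set of algebraic numbers such that the following holds for every $m^2$ outside this set.*

*(a) The $I_\nu$ span a space of dimension $r$ over $\mathbb C(\lambda)$. Each non-zero $I_\nu$ satisfies a linear differential equation of order $r$ in $\lambda$ with Galois group $GL_r(\mathbb C)$.*

*(b) Every basis of this space is algebraically independent over $\mathbb C(\lambda)$. A non-zero $I_\nu$ satisfies no algebraic differential equation of order less than $r$.*

*(c) Let $p=4$ and $m^2>0$. A rational expression in $\lambda$ and the $G_\nu$ has a convergent perturbative series only if it is a rational function of $\lambda$.*

**Theorem 2.** *For $D=1$ and every $L$ we have $r=N_O$.*

**Theorem 3.** *For $p=4$, fixed $D\ge2$ and $L\to\infty$,*

$$
3^{N(1-O(L^{-1/D}))}\le r\le 3^N .
$$

Exceptional masses do occur: at $m^2=-2$ the $4\times4$ system of [1] splits.

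## III. The differential equation

### Periods

For $M\neq0$ we substitute $\phi=\rho\psi$ with $\rho^{p-2}=-(p-1)!\,M/\lambda$. Then $S_E=zf$, where

$$
f=\sum_xv(\psi_x)-\varepsilon\sum_{\rm links}\psi_x\psi_y,\qquad v(\psi)=\frac{\psi^p}{p}-\frac{\psi^2}{2},\qquad \varepsilon=-\frac1M .
$$

Here $z=-4M^3/\lambda^2$ for $p=3$ and $z=6M^2/\lambda$ for $p=4$.

For a polynomial $P$ and a twisted cycle $\Gamma$ put $J_P(\Gamma)=\int_\Gamma Pe^{-zf}d^N\psi$ and $Z=J_1$. Let $\Gamma_0$ be the physical cycle. Each $I_\nu$ equals $J_{\psi^\nu}(\Gamma_0)$, up to the common factor $\rho^N$ and a factor in $\mathbb C(\lambda)$. For $p=4$ this uses that $I_\nu=0$ when $|\nu|$ is odd.

The identities $J_{P\partial_xf}=z^{-1}J_{\partial_xP}$ reduce every $P$ to the monomials with all $\nu_x\le p-2$, with coefficients in $\mathbb Q[\varepsilon,1/z]$. Let $\Pi$ be the square matrix of their integrals over a basis of product cycles. With $t=z^{1/p}$, the rescaling $\psi\to\psi/t$ gives

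$$
\Pi={\rm diag}(t^{-N-|\nu|})\,\tilde\Pi,\qquad \tilde\Pi\ \text{entire in }(t,\varepsilon). \tag{1}
$$

The matrix $\tilde\Pi$ solves a linear system with polynomial coefficients. At $t=0$ it is invertible, being a tensor power of a matrix of Vandermonde type with Gamma factors. Hence it is invertible everywhere, and $\Pi$ is a fundamental matrix for the system in $z$. We denote the Galois group of this system over $\mathbb C(z)$ by $\mathcal G$. It acts on the space of cycles.

### Thimbles

The critical points $s$ of $v$ are $0,1$ and, for $p=4$, also $-1$. For $\theta\notin\pi\mathbb Z$, the thimble of $s$ is the steepest-descent curve on which $e^{i\theta}(v-v(s))\ge0$. Its class $|s\rangle$ is constant on each interval $k\pi<\theta<(k+1)\pi$.

For $p=4$ we orient the thimbles so that $|1\rangle\leftrightarrow|-1\rangle$ corresponds to $P(\psi)\to P(-\psi)$. Put

$$
\xi=\sum_{s\ne0}|s\rangle\langle0| .
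$$

At odd multiples of $\pi$ the thimble of $0$ runs along the real axis into the other critical points, and the basis jumps by $e^{\pm\xi}$. At even multiples the other thimbles run into $0$, and it jumps by $e^{\pm\xi^T}$.

On the lattice we use the product basis $|\sigma\rangle$ for $0<\theta<\pi$ and set

$$
X=\sum_x\xi_x,\qquad Y=X^T .
$$

The product thimbles of the $k$-th interval are $g_k|\sigma\rangle$, where $g_0=1$ and $g_k^{-1}g_{k+1}$ is alternately $e^{\pm X}$ and $e^{\pm Y}$. A full turn reverses the orientation of each one-site thimble, so

$$
\Pi(e^{2\pi i}z)\,g_2=(-1)^N\,\Pi(z). \tag{2}
$$

### Critical values

Each configuration $\sigma$ is a non-degenerate saddle of $f$ at $\varepsilon=0$. It continues to a saddle $\psi_\sigma(\varepsilon)$ with critical value $c_\sigma(\varepsilon)$. Iterating the saddle-point equation gives the usual tree expansion

$$
c_\sigma=\sum_xv(\sigma_x)-\sum_T\frac{\varepsilon^{|T|}}{|{\rm Aut}\,T|}\sum_{h:T\to\Lambda}\ \prod_{u\in T}a_{\deg u}(\sigma_{h(u)}). \tag{3}
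$$

Here $T$ runs over trees with $|T|\ge1$ edges, and $h$ maps edges to links. The weight $a_d(s)$ is the $(d-1)$-th derivative at $0$ of the branch of $(v')^{-1}$ through $s$. In particular $a_1(s)=s$ and $a_2(s)=1/v''(s)$.

Let $\sigma^{y\to s}$ be $\sigma$ with the value at $y$ replaced by $s$. Define $\Delta_y(\sigma)=c_{\sigma^{y\to1}}-c_{\sigma^{y\to0}}$.

**Lemma 1.** *If $\sigma$ and $\sigma'$ agree at all sites at distance less than $k$ from $y$, where $k\geq 1$, then*

$$
\Delta_y(\sigma)-\Delta_y(\sigma')=-\varepsilon^k\sum(\sigma_{x_k}-\sigma'_{x_k})\prod_{i=1}^{k-1}\frac1{v''(\sigma_{x_i})}+O(\varepsilon^{k+1}).
$$

*The sum is over the geodesics $y=x_0,\dots,x_k$.*

*Proof.* A term of (3) survives only if its image contains $y$ and a site where $\sigma$ and $\sigma'$ differ. It therefore has at least $k$ edges, and if it has exactly $k$ it is a geodesic. ∎

Let $\mathbf 1$ be the configuration with all values $1$. For $\sigma'=\mathbf 1$ no cancellation is possible, because $v''(1)>0$ and $\sigma_x\le1$. This gives the following fact.

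**(P)** *If $\sigma_y=1$ and $\sigma\neq\mathbf 1$, then $\Delta_y(\sigma)-\Delta_y(\mathbf 1)$ is non-zero. Its order in $\varepsilon$ is the distance from $y$ to the nearest site with $\sigma_x\ne1$.*

Write $C={\rm diag}(c_\sigma)=\sum_kC_k\varepsilon^k$. We define $U$ as the smallest subspace which contains the zero configuration $|\mathbf 0\rangle$ and is stable under $X$, $Y$ and all $C_k$. We set

$$
r=\dim U .
$$

The vectors in $U$ are symmetric, so $r\le N_O$.

The generators are real and closed under transposition, so they act completely reducibly. The projector onto $|\mathbf 0\rangle$ is a polynomial in $C_0$. Hence $|\mathbf 0\rangle$ lies in one irreducible summand, and $U$ is irreducible.

We also have $\Gamma_0\in U$. Indeed, $\mathcal C$ lies in the plane spanned by $|0\rangle$ and $\xi|0\rangle$. On this plane $\xi$ and $\xi^T$ generate $SL_2$, which is transitive on non-zero vectors.

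In the following, *small* means $0<|\varepsilon|<\varepsilon_0$. We take $\varepsilon_0$ so small that two differences of critical values agree only if they agree identically in $\varepsilon$. Each $C_k$ is then a polynomial in $C$.

### Stokes matrices

**Lemma 2.** *For small $\varepsilon$, on the sector $|\arg z-(k+\frac12)\pi|\le\frac34\pi$, we have*

$$
\Pi g_k=\Theta_k(z)\,z^{-N/2}e^{-zC}.
$$

*As $z\to\infty$, all $\Theta_k$ are asymptotic to the same power series in $1/z$, whose constant term is invertible. The Lie algebra of $\mathcal G$ contains $X$, $Y$ and $C$.*

*Proof.* Take $\theta=(k+\frac12)\pi$ or $\theta=(k+\frac12)\pi\pm\frac38\pi$. On the thimble of $s$, with $u=\psi-s$, the positive quantity $e^{i\theta}(v-v(s))$ is at least a constant times $|u|^2+|u|^p$.

Translate the product thimble by $\psi_\sigma(\varepsilon)-\sigma$. Compared with $\varepsilon=0$, the function $f-c_\sigma$ changes by a polynomial in the $u_x$ with coefficients $O(\varepsilon)$ and degrees between $2$ and $p$. For $|\arg z-\theta|\le\frac38\pi$ we therefore still have

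$$
{\rm Re}\,z(f-c_\sigma)\ge{\rm const}\cdot|z|\sum_x(|u_x|^2+|u_x|^p).
$$

Laplace's method gives the Gaussian expansion around $\psi_\sigma$, and the three values of $\theta$ cover the sector. The constant term is the invertible matrix $(\psi_\sigma^\nu)$ times non-zero Gaussian factors.

The sector has opening greater than $\pi$, so the asymptotic expansion determines the fundamental matrix on it. Thus $\Pi g_k$ is a Borel sum of the formal solution. By Ramis' theorem [7, Ch. 8], the Galois group contains the matrices which relate the Borel sums in different non-singular directions. It also contains the exponential torus, which includes $e^{aC}$ for all $a\in\mathbb C$. So $\mathcal G$ contains $e^{aC}$ and the unipotent matrices $e^X$ and $e^Y$. ∎

**Lemma 3.** *For every $\varepsilon$, the space $U$ is stable under $\mathcal G$, and $Z$ vanishes on $U^\perp$. The functions $J_P$, restricted to $U$, span a space of dimension $r$ over $\mathbb C(z)$.*

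*Proof.* Let $\Phi$ be the orthogonal projector onto $U$ and put $R=\Pi\Phi\Pi^{-1}$. The projector commutes with $C$ and with the $g_k$. By (2), $R$ is single-valued in $z$.

For small $\varepsilon$, Lemma 2 shows that $R=\Theta_k\Phi\Theta_k^{-1}$ is bounded at infinity. By (1), $R_{\mu\nu}=O(t^{|\nu|-|\mu|})$ at zero. So $R$ is a polynomial in $1/z$ of bounded degree. By analyticity this holds for all $\varepsilon$.

Since $R$ is rational, $\mathcal G$ commutes with $\Phi$. Since $R$ has rank $r$, the rows of $\Pi|_U$ span a space of dimension $r$ over $\mathbb C(z)$.

Finally, $R_{0\nu}=O(t^{|\nu|})$ forces $R_{0\nu}=0$ for $\nu\ne0$ and makes $R_{00}$ independent of $z$. Thus $Z(\Phi\Gamma)=R_{00}Z(\Gamma)$. Taking $\Gamma=|\mathbf 0\rangle$ gives $R_{00}=1$, first for small $\varepsilon$ and then for all $\varepsilon$. ∎

## IV. The Galois group

We prove Theorem 1 in three steps.

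### Large masses

Let $\varepsilon$ be small. Let $\mathfrak g$ be the Lie algebra generated by $X,Y,C$ on $U$. It acts irreducibly. We write $O(\sigma)$ for the sum of the images of $|\sigma\rangle$ under the symmetry group.

Among the configurations without zeros, only $\mathbf 1$ and (for $p=4$) $-\mathbf 1$ extremise $C_1$. Projecting $X^N|\mathbf 0\rangle$ onto this eigenvalue shows that $O(\mathbf 1)\in U$. Applying $Y$ gives $O(\mathbf 1^{y\to0})\in U$.

Put $\omega=\Delta_y(\mathbf 1)$, which does not depend on $y$. The component $X_\omega$ of $X$ with eigenvalue $\omega$ under ${\rm ad}\,C$ lies in $\mathfrak g$. By (P), it contains only the transitions $\mathbf 1^{y\to0}\to\mathbf 1$ and, for $p=4$, their negatives. On $U$ it is therefore nilpotent of rank one.

The derived algebra $[\mathfrak g,\mathfrak g]$ is semisimple and irreducible, and it is normalised by $e^{X_\omega}$. We use the following result [8, Thm. 1.4]: a semisimple, irreducible Lie subalgebra of ${\rm End}(U)$ which is normalised by a pseudo-reflection of determinant one is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$.

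In the symplectic case, the spectrum of $C|_U$ would be invariant under a reflection $c\to a-c$. The eigenvalues cluster near $nv(1)$, where $n=0,\dots,N$ counts the non-zero sites. The cluster $n=0$ consists of the eigenvalue $0$ alone, so $a=c_{\mathbf 1}$. Then

$$
a-c_{\mathbf 1^{y\to0}}=v(1)-2D\varepsilon+O(\varepsilon^2)
$$

would be an eigenvalue. But by (3) all eigenvalues in the cluster $n=1$ are $v(1)+O(\varepsilon^2)$.

Hence $\mathfrak g\supset\mathfrak{sl}(U)$. Since ${\rm tr}\,C|_U\neq0$, the group $\mathcal G$ acts on $U$ as $GL(U)$.

### All but finitely many masses

For small $\varepsilon$, the kernel of $\Gamma\mapsto Z(\Gamma)$ in $U$ is $\mathcal G$-stable and does not contain $|\mathbf 0\rangle$. It is therefore zero. By Lemma 3, the functions $Z(\Gamma)$, for all cycles $\Gamma$, span a space of dimension $r$ over $\mathbb C$.

This dimension equals the rank of the integrands $1,f,f^2,\dots$ modulo integration by parts. The rank over $\mathbb Q(z,\varepsilon)$ is therefore $r$. We obtain an operator $\mathcal L$ of order $r$ with coefficients in $\mathbb Q(z,\varepsilon)$ which annihilates every $Z(\Gamma)$.

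We discard the finitely many $\varepsilon$ at which $\mathcal L$ is undefined, the rank drops, or a saddle degenerates. For all other $\varepsilon$, the map $Z$ identifies $U$ with the solution space of $\mathcal L$. Let $W$ be its Wronskian matrix, so that $W'=BW$ with $B$ defined over $\mathbb Q(z,\varepsilon)$.

By (1), the entries of $W$ are meromorphic in $t\in\mathbb C$. An algebraic function with this property is rational, so the Galois group over $\mathbb C(t)$ is connected.

Suppose that this group does not contain $SL(U)$. Then it preserves a subspace of $\mathfrak{sl}(U)$ of dimension $q$ with $0<q<r^2-1$. One may take the projection of its Lie algebra to $\mathfrak{sl}(U)$, or any line if that projection is zero. For a basis $A_1,\dots,A_q$ of this subspace put

$$
\eta=\bigwedge_{i=1}^q\big(WA_i\,{\rm adj}\,W\big).
$$

This vector solves a linear system $\eta'=B_q\eta$ on $\bigwedge^q\mathfrak{sl}_r$, defined over $\mathbb Q(z,\varepsilon)$. The Galois group only rescales $\eta$. So the ratios and the logarithmic derivatives of its non-zero entries are rational in $t$.

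The entries of $\eta$ are holomorphic for $t\neq0$, with a pole at zero whose order is bounded independently of $\varepsilon$. It follows that $\eta=e^{Q(t)}u(t)$, with $Q$ a polynomial and $u$ a vector of Laurent polynomials.

At infinity, the Gaussian expansions around the saddles form a formal fundamental matrix. This is because the saddles are non-degenerate and our monomials are a basis of $\mathbb C[\psi]/(\partial f)$. Every formal solution of the system for $\eta$ is therefore a sum of exponentials $e^{-cz}$ times series in non-positive powers of $t$. Thus $\eta=e^{-cz}u$, where $u$ is a polynomial in $1/t$ of degree bounded independently of $\varepsilon$.

Conversely, any non-zero solution $e^{-cz}u$ with $u$ decomposable gives a stable subspace of dimension $q$, and then the group cannot contain $SL(U)$.

The existence of such a solution is a finite set of polynomial conditions over $\mathbb Q$ on $\varepsilon$, $c$ and the coefficients of $u$. By Chevalley's theorem, the set of these $\varepsilon$ is constructible over $\mathbb Q$. It contains no small $\varepsilon$, so it is a finite set of algebraic numbers.

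For small $\varepsilon$ we have ${\rm tr}\,B\to-{\rm tr}\,C|_U\ne0$ as $z\to\infty$. The limit is a rational function of $\varepsilon$, so it is non-zero with finitely many exceptions. Then $\det W$ is transcendental, and the Galois group is $GL(U)$.

### Consequences

The transcendence degree of the field of solutions equals the dimension of the Galois group. So the $r^2$ entries of $W$ are algebraically independent over $\mathbb C(z)$. In particular this holds for $Z,Z',\dots,Z^{(r-1)}$ on the cycle $\Gamma_0$.

By Lemma 3, every $J_P|_U$ is a $\mathbb C(z)$-linear combination of these $r$ functions. If $J_P|_U\ne0$, then $J_P$ is injective on $U$ by irreducibility, and its first $r$ derivatives (starting with $J_P$ itself) form another basis. Adjoining the algebraic functions $\lambda$ and $\rho$ does not change transcendence degrees. This proves (a) and (b).

For (c), let $\mathbb K$ be the field of convergent Laurent series at $z=\infty$. An element of the field of solutions which lies in $\mathbb K$ continues to a single-valued meromorphic function on $\mathbb C^*$. By (1) it is meromorphic at zero as well, hence rational. By the Galois correspondence, the Galois group over $\mathbb K$ is again $GL_r$.

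The perturbative series of $Z(\Gamma_0)$ is a non-zero formal solution of $\mathcal L$. This series and its first $r-1$ derivatives are therefore algebraically independent over $\mathbb K$. A rational expression in $\lambda$ and these quantities can converge only if it does not depend on them. This proves (c). ∎

## V. Example 1: one dimension

We now prove Theorem 2. Call $\sigma$ *good* if $O(\sigma)\in U$. We show by downward induction on $n$ that every configuration with $n$ consecutive ones is good. The case $n=L$ was shown above, and the case $n=0$ is the theorem.

Assume the claim for some $n\ge1$. Let $\beta$ have a zero at $y$, followed by $n-1$ ones. Then $\alpha=\beta^{y\to1}$ is good. Apply $Y$ to $O(\alpha)$ and project onto the eigenvalue $c_\beta$ of $C$. The result is a sum of vectors $O(\alpha^{y'\to0})$, and it includes the term $y'=y$.

The terms with $y'$ outside our $n$ sites are good by induction. The remaining terms satisfy $\Delta_{y'}(\alpha)=\Delta_y(\alpha)$. We claim that they all equal $O(\beta)$.

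This is clear if $\alpha=\mathbf 1$. Otherwise let $\mathcal A$ be the maximal arc of ones in $\alpha$ which contains $y$. Let $\iota$ be the reflection of the ring which reverses $\mathcal A$. By (P), $y$ and $y'$ have the same distance from the complement of $\mathcal A$. Hence $y'=y$ or $y'=\iota y$. If $\iota\alpha=\alpha$, the claim follows.

Suppose instead that $\iota\alpha\ne\alpha$ and $\iota y\neq y$. The sites where $\alpha$ and $\iota\alpha$ differ come in mirror pairs outside $\mathcal A$. In each pair, the site on the same side of the axis as $y$ is strictly closer to $y$. All these closer sites lie in one direction from $y$. So there is a unique nearest one, reached by a unique geodesic. Lemma 1 gives

$$
\Delta_{\iota y}(\alpha)=\Delta_y(\iota\alpha)\ne\Delta_y(\alpha),
$$

and the term $y'=\iota y$ is absent. Thus $\beta$ is good.

For $p=4$ we next apply $X$ to $O(\beta)$. Every term except $O(\beta^{y\to-1})$ contains either $n$ consecutive ones, or a zero followed by $n-1$ ones. These terms are good, so $\beta^{y\to-1}$ is good as well. This completes the induction. ∎

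In one dimension, and outside the exceptional masses, integration by parts and the symmetries thus generate all algebraic relations among lattice integrals.

For $p=3$ the order is the number of binary bracelets of length $L$. For $p=4$, Burnside's lemma gives

$$
r=\frac1{4L}\sum_{d\mid L}\varphi(d)\big(3^{L/d}+\kappa_d\big)+\begin{cases}3^{(L-1)/2},&L\text{ odd},\\ 2\cdot3^{L/2-1},&L\text{ even}.\end{cases}
$$

Here $\varphi$ is Euler's function, $\kappa_d=3^{L/d}$ for even $d$, and $\kappa_d=1$ for odd $d$.

| $L$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $\phi^3$ | 3 | 4 | 6 | 8 | 13 |
| $\phi^4$ | 4 | 6 | 13 | 22 | 52 |

The first column agrees with the sizes found in [1]. The lattice with $D=L=2$ is a ring of four sites with doubled links, and doubling only rescales $\varepsilon$. So the $13\times13$ system of [4] is minimal too.

## VI. Example 2: $\phi^4$-theory in higher dimensions

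We turn to Theorem 3. Let $s_x$ be multiplication by $\sigma_x$. Let $\tau_x$ reverse $\sigma_x$ if it is non-zero, and annihilate the configuration otherwise. With $F=\sum_x\tau_x$ we have

$$
[X,Y]=F+3\sum_xs_x^2-2N,\qquad C_0=-\frac14\sum_xs_x^2,\qquad C_1=-\sum_{\rm links}s_xs_y .
$$

So $U$ is stable under $F$ and the $C_k$. These operators preserve the set of *occupied* sites, those with $\sigma_x\neq0$. We will show that they act with maximal freedom on a large family of such sets.

### The patterns

Put

$$
\ell=\lfloor(L/4)^{1/D}\rfloor,\qquad K=\ell^D,\qquad n=L-(D+1)\ell,\qquad b=n-2 .
$$

For large $L$ we have $\ell\ge3$ and $b>2K$. Let $\Omega_j=\{i: j\ell<i\le n,\ \ell\nmid i\}$. We use three kinds of sites.

- The *antenna* consists of the sites $(i,0,\dots,0)$ with $1\le i\le n$, which we label by $i$, and the leaf $*=(b,1,0,\dots,0)$.
- The *grid sites* are those with $x_1\in\Omega_1$ and $x_j\in\{0\}\cup\Omega_j$ for $j\ge2$, where $x_2,\dots,x_D$ are not all zero.
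- A grid site is *free* if $x_D\in\Omega_D$ and $x_D\not\equiv1\pmod\ell$.

The number of free sites is

$$
N_{\rm free}=N\big(1-O(1/\ell+\ell/L)\big)=N\big(1-O(L^{-1/D})\big).
$$

A *pattern* $H$ consists of the antenna, all non-free grid sites, and any set of free sites. In the graph induced on $H$ the antenna is one component. Every other component has fewer than $K$ sites.

Let $\mathcal M$ be the span of the configurations whose occupied set is a pattern. Let $\mathcal B$ be the associative algebra with unit generated by $F$ and the $C_k$ on $\mathcal M$. The projection of $U$ to $\mathcal M$ is a $\mathcal B$-module.

### Control of the antenna

Consider the disjoint union of all patterns as one graph. For a set $S$ of its vertices, let $F_S$ be the corresponding part of $F$. Choose a partition of the vertices with as many classes as possible such that $F_S\in\mathcal B$ for every class $S$.

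We apply the parity splitting of [11]. Let $S'$ be a union of classes. Conjugation by $e^{i\pi F_{S'}/2}$ reverses $s_x$ on $S'$. Applied to $C_1$, this shows that $\mathcal B$ contains the sum $E$ of $s_xs_y$ over the links leaving $S'$.

Conjugation by $e^{i\pi E/2}$ reverses $\tau_x$ exactly when $x$ meets an odd number of these links. By maximality, this parity is constant on each class. Using $C_1$ in place of $E$, so is the parity of the degree. Hence the $\mathbb F_2$-valued functions which are constant on classes form an algebra $\mathcal F$ closed under the adjacency operator $A$.

In particular $\mathcal F$ contains

$$
q_k=(A^k1)\prod_{0<i<k}(1+A^i1).
$$

This is the indicator of the sites where the sequence $A1,A^21,\dots$ is first odd at step $k$. By the Cayley–Hamilton theorem, $q_K$ vanishes on every component with fewer than $K$ sites.

On the antenna, $A1=\delta_1+\delta_b+\delta_n+\delta_*$. A site $i\le b$ is first odd at step $\min(i,b+1-i)$ if this number is at most $K$, and after step $K$ (or never) otherwise. The sites $*$, $n$ and $n-1$ are first odd at steps $1$, $1$ and $3$.

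With $\pi_k=\delta_k+\delta_{b+1-k}$ we therefore find

$$
\pi_K=q_K,\qquad \pi_{k-1}=q_{k-1}\cdot A\pi_k\quad(2\le k\le K),\qquad \delta_*=q_1\cdot A\pi_1 .
$$

It follows that $\delta_b=A\delta_*$ and $\delta_1=\pi_1+\delta_b$ lie in $\mathcal F$. Repeated application of $A$ then isolates every site of the antenna.

These identities hold on all patterns at once. Hence $\tau_x\in\mathcal B$ for every antenna site $x$. Conjugating $C_1$ with these operators also isolates $s_xs_y$ for every antenna link.

### Control of the grid

For a grid site $y$, let $j$ be the largest index with $y_j\ne0$. We order the grid sites lexicographically by $(j,y_j)$, and prove by induction that $\tau_y\in\mathcal B$. We call the antenna sites, and the grid sites with a smaller pair than $y$, *known*.

Since $\tau_u^2=s_u^2$, we can project within $\mathcal B$ onto the patterns with a prescribed set of occupied known sites. We fix such a set.

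Let $x=y-ke_j$ be the nearest occupied site below $y$. It is known. The non-free sites guarantee that $k\le j\ell+1$. Moreover, $y$ is the only unknown grid site within distance $k$ of $x$:

- A site with a non-zero coordinate of index $i>j$ has distance at least $\min(i\ell+1,L-n)>k$ from $x$.
- Any other unknown site has its $j$-th coordinate in $[y_j,n]$. Its distance from $x$ exceeds $k$ unless it is $y$.

For known $u$, conjugation by $\tau_u+1-\tau_u^2$ reverses $s_u$. So $\mathcal B$ contains the part of $C_k$ which is odd in $s_x$ and even in all other known variables.

Since $a_d(-s)=(-1)^da_d(s)$, each term of (3) is odd at an even number of sites. A contributing tree must therefore reach an occupied unknown site. Having $k$ edges, it is the straight path from $x$ to $y$. Its interior sites are empty and $v''(0)=-1$, so the extracted operator is $\pm s_xs_y$.

Now $(s_xs_y)^2=s_y^2$ and

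$$
s_xs_y\,F\,s_xs_y=s_y^2\,(F-2\tau_x-2\tau_y).
$$

This gives $\tau_y$ on the chosen patterns. Summing over the choices, we obtain $\tau_y\in\mathcal B$.

### The dimension

We have shown that $\mathcal B$ contains the projector onto each pattern $H$. On $H$ it contains every $\tau_x$, and the products $s_xs_y$ along a tree connecting all sites of $H$. These generate all operators which commute with the global sign change.

The projection of $U$ to $H$ is even under this sign change. It is non-zero, as one sees from $X^{|H|}|\mathbf 0\rangle$. So it is the whole even subspace, of dimension $2^{|H|-1}$. Therefore

$$
r\ge\sum_H2^{|H|-1}\ge3^{N_{\rm free}} .
$$

The upper bound follows from $r\le N_O\le 3^N$. ∎

## VII. Conclusions

For all but finitely many masses, the differential equation of [1], restricted to the integrals that actually occur, has the largest possible Galois group on every periodic lattice. A basis of lattice integrals satisfies no algebraic relation. In $\phi^4$-theory the perturbative series of every non-rational correlation function diverges.

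In one dimension the symmetry reduction of [4] is optimal. In every dimension, the growth rate $3^N$ of [2,3] is the true growth rate for $\phi^4$-theory. The exponential order is thus a property of the partition function itself. No choice of basis, and no passage to non-linear equations in the coupling, removes it.

Three questions remain open. We have not determined the exceptional masses. We have not proved $r=N_O$ for general lattices with $D\ge2$, so the minimality of the systems of size $147$ and $66524$ in [4] is not settled. We also have no analogue of Theorem 3 for $\phi^3$-theory. The last two questions concern only the explicit finite-dimensional space $U$.
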